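\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[subsection]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Symmetric Liapunov center theorem by minimization]{An elementary proof of the symmetric Liapunov center theorem for a minimal orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By means of the implicit function theorem and one minimization over a compact set, we prove the theorem of P\'erez-Chavela, Rybicki and Strzelecki on periodic solutions of $\ddot q=-\nabla U(q)$ near an isolated orbit of minima of an invariant $C^2$ potential. The proof uses neither a Conley index nor a degree. It allows an arbitrary isotropy group and gives a solution of every small amplitude. The Lennard-Jones and Schwarzschild three-body problems serve as illustrations.
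\end{abstract}

\maketitle

\section{Introduction}

A classical question of mechanics is whether the linear oscillations at an equilibrium of the system
\begin{equation}\label{sys}
\ddot q(t)=-\nabla U(q(t))
\end{equation}
survive in the nonlinear problem. The basic answer is the Liapunov center theorem. Suppose that the Hessian of $U$ at the equilibrium is invertible and has an eigenvalue $\beta^2$, $\beta>0$, and that none of the numbers $k^2\beta^2$, $k=2,3,\ldots$, is an eigenvalue. Then the equilibrium is a limit of periodic solutions whose minimal periods tend to $2\pi/\beta$, see \cite{Berger,MW}. For resonant equilibria we refer to \cite{Moser,Weinstein}, and for isolated degenerate ones to \cite{DR,Szulkin}.

Now let a compact Lie group $\Gamma$ act orthogonally on $\bR^n$, let $\Omega\subset\bR^n$ be open and invariant, and let $U\in C^2(\Omega,\bR)$ be invariant. We keep this setting throughout. An equilibrium $q_0$ then comes with its whole orbit $\Gamma(q_0)$, and the Hessian $\nabla^2U(q_0)$ is singular as soon as the orbit has positive dimension. P\'erez-Chavela, Rybicki and Strzelecki treated non-degenerate orbits in \cite{PRS1}. For orbits of minima, which may be degenerate, they obtained the following result \cite[Theorem 1.1]{PRS2}.

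\begin{Theorem}[Symmetric Liapunov center theorem for a minimal orbit]\label{thm:PRS}
Let $q_0\in\Omega$ and suppose that
\begin{enumerate}
\item the points of $\Gamma(q_0)$ are local minima of $U$,
\item some neighborhood of $\Gamma(q_0)$ contains no other critical points of $U$,
\item $q_0$ has trivial isotropy group,
\item the positive eigenvalues of $\nabla^2U(q_0)$ are $\beta_1^2,\ldots,\beta_m^2$, where $m\geq1$ and $\beta_1>\ldots>\beta_m>0$.
\end{enumerate}
If $\beta_j/\beta_{j_0}\notin\bN$ for every $j\neq j_0$, then \eqref{sys} has periodic solutions $q_k$, $k\geq 1$, with minimal periods $T_k$ such that $T_k\to2\pi/\beta_{j_0}$ and $\dist(\Gamma(q_0),q_k([0,T_k]))\to0$.
\end{Theorem}

The proof in \cite{PRS2} detects a change of Izydorek's equivariant Conley index \cite{Izydorek} by a computation in the Euler ring of $\Gamma\times S^1$. Strzelecki \cite{Strzelecki} extended this method to Hamiltonian systems. Kowalczyk, P\'erez-Chavela and Rybicki \cite{KPR} extended it to the cases where $\Gamma$ is abelian or the isotropy group is a torus, and asked whether the isotropy group can be arbitrary. The simplest earlier proof known to us is that of Go{\l}\k{e}biewska, Kowalczyk, Rybicki and Stefaniak \cite{GKRS}, which covers the isotropy groups $S^1$ and $\mathbb{Z}_l$ and uses cohomological dimension in place of the Euler ring. It still needs the equivariant Conley index, a formula relating the index of an orbit to an index on its normal space, and an equivariant splitting lemma.

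Our aim is to prove Theorem \ref{thm:PRS} by calculus alone. Call the orbit $\Gamma(q_0)$ \emph{strictly minimal} if
\begin{equation}\label{strict}
U(q)>U(q_0)\quad\text{for all } q\notin\Gamma(q_0)\text{ sufficiently close to } q_0.
\end{equation}
Assumptions (1) and (2) imply \eqref{strict}, and we use them in no other way. Assumption (3) is not used at all. Thus the argument gives the following stronger statement, which also answers the question of \cite{KPR} in the case of minimal orbits.

\begin{Theorem}\label{thm:main}
Let $\Gamma(q_0)$ be strictly minimal. Suppose that $\beta>0$, that $\beta^2$ is an eigenvalue of $\nabla^2U(q_0)$, and that $k^2\beta^2$ is not an eigenvalue for any integer $k\geq2$. Then for every sufficiently small $s>0$ system \eqref{sys} has a non-stationary periodic solution $q_s$, with minimal period $T_s$, such that
\[
T_s\int_0^{T_s}|\dot q_s(t)|^2\,dt=4\pi^2s^2,
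\]
and such that $\max_t|q_s(t)-q_0|\to0$ and $T_s\to2\pi/\beta$ as $s\to0$.
\end{Theorem}

The idea is to prescribe the amplitude and leave the period free. We write a loop as $a+sy$, where $a$ is its mean value and $y$ has mean zero and norm one. The kernel of $\nabla^2U(q_0)$ causes no trouble in the equation for $y$. So, with $a$ as a parameter, the implicit function theorem determines $y$ from a point $v$ of a finite-dimensional sphere. We then minimize the mean potential energy over $a$ and $v$ together, with $a$ in a small disc normal to the orbit. Condition \eqref{strict} keeps the minimum away from the boundary of the disc. The minimizing loop is a solution up to a rescaling of time, and its Lagrange multiplier is the square of the frequency.

The ingredients are classical. Finding bifurcating solutions of gradient equations as critical points on small spheres goes back to Krasnosel'skii \cite{Kras}. The combination with a finite-dimensional reduction is due to B\"ohme \cite{Bohme} and Marino \cite{Marino}, see also \cite[Chapter 11]{Rab}. Variational arguments of this kind were applied to non-degenerate equilibria by Berger \cite{Berger} and Moser \cite{Moser}. Division by the amplitude is used as in Crandall and Rabinowitz \cite{CR}. Showing by a conservation law that an auxiliary force vanishes is also a standard device, see for example \cite{MFGDV}. What we add is the joint minimization over the mean value and the sphere, which handles the degeneracy of the orbit and the multiplicity of $\beta^2$ in one step.

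Section \ref{sec:prel} contains two short lemmas on group actions and the form of the implicit function theorem that we need. In Section \ref{sec:main} we set up the variational problem, reduce it to finite dimensions and prove both theorems. Section \ref{sec:appl} returns to the three-body examples of \cite{PRS2}.

\section{Preliminary results}\label{sec:prel}

We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean scalar product and norm, and $[f]=\frac1{2\pi}\int_0^{2\pi}f(t)\,dt$ for the mean value of a $2\pi$-periodic function $f$.

\subsection{Orbits and invariant potentials}
Let $\fg$ be the Lie algebra of the image of $\Gamma$ in $O(n)$. It consists of skew-symmetric matrices. The orbit $\Gamma(q_0)$ is a compact embedded submanifold of $\bR^n$, and its tangent space at $q_0$ is $\fg q_0=\{\xi q_0:\xi\in\fg\}$. Let $N=(\fg q_0)^\perp$ be the normal space.

\begin{Lemma}\label{lem:slice}
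For all $a\in q_0+N$ sufficiently close to $q_0$,
\begin{enumerate}
\item $a\notin\Gamma(q_0)$ unless $a=q_0$,
\item $N+\fg a=\bR^n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The orthogonal projection onto $\fg q_0$ is constant on $q_0+N$. By the inverse function theorem its restriction to $\Gamma(q_0)$ is injective near $q_0$. This gives (1). The linear map $N\times\fg\ni(b,\xi)\mapsto b+\xi a\in\bR^n$ is onto for $a=q_0$, hence also for nearby $a$. This gives (2).
\end{proof}

The next lemma expresses the balance of angular momentum.

\begin{Lemma}\label{lem:momentum}
Let $u:\bR\to\Omega$ be a $2\pi$-periodic $C^2$ solution of $\mu\ddot u+\nabla U(u)=c$, where $\mu\in\bR$ and $c\in\bR^n$ are constants, and let $a=[u]$. Then $c\perp\fg a$.
\end{Lemma}

\begin{proof}
Let $\xi\in\fg$. Invariance of $U$ gives $(\nabla U(u),\xi u)=0$, and skew-symmetry gives $(\dot u,\xi\dot u)=0$. Hence $(c,\xi u)=\mu\frac{d}{dt}(\dot u,\xi u)$. Taking mean values, we get $(c,\xi a)=0$.
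\end{proof}

\subsection{Implicit functions along a compact set}
The following lemma is standard. We include the proof because our map will be only continuous in the parameters at zero amplitude.

\begin{Lemma}\label{lem:ift}
Let $Z,\bW$ be Banach spaces, let $K\subset Z$ be compact, and let $F$ map an open neighborhood of $K\times\{0\}\subset Z\times\bW$ into $\bW$. Suppose that $F$ and $D_wF$ are continuous and that, for some isomorphism $B$ of $\bW$,
\[
F(z,0)=0,\qquad D_wF(z,0)=B\qquad\text{for all } z\in K.
\]
Then on an open neighborhood $\cO$ of $K$ there is a continuous map $w:\cO\to\bW$ with $w|_K=0$ and $F(z,w(z))=0$. It is of class $C^1$ near every $z$ such that $F$ is of class $C^1$ near $(z,w(z))$.
\end{Lemma}

\begin{proof}
Put $\Theta(z,w)=w-B^{-1}F(z,w)$. Since $K$ is compact, there is $r>0$ such that $\Theta$ is defined and $\|D_w\Theta\|\leq\frac12$ whenever $\dist(z,K)<r$ and $\|w\|\leq r$. Let $\cO$ be the set of those $z$ for which $\dist(z,K)<r$ and $\|\Theta(z,0)\|<r/2$. For $z\in\cO$ the map $\Theta(z,\cdot)$ is a contraction of the ball $\|w\|\leq r$ into itself. Its fixed point $w(z)$ vanishes on $K$, and it is continuous in $z$ because
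\[
\|w(z')-w(z)\|\leq2\|\Theta(z',w(z))-\Theta(z,w(z))\|.
\]
As $D_wF=B(I-D_w\Theta)$ is invertible, the last assertion follows from the usual implicit function theorem.
\end{proof}

\section{Main result}\label{sec:main}

Until the end of the proof of Theorem \ref{thm:main}, $q_0$ and $\beta$ satisfy its assumptions.

\subsection{Variational setting}
Split the Sobolev space of $2\pi$-periodic $H^1$ maps $\bR\to\bR^n$ as $\bR^n\oplus\bH$, where $\bR^n$ stands for the constant maps and $\bH$ for the maps with mean zero. On $\bH$ we use the scalar product $\langle x,h\rangle=[(\dot x,\dot h)]$ and its norm $\|\cdot\|$. Then $\bH$ is a Hilbert space and $\max_t|x(t)|\leq2\pi\|x\|$. By this bound and the uniform continuity of $\nabla^2U$ on compact sets, the mean potential energy
\[
\Phi(u)=[U(u)]
\]
is of class $C^2$ on the open set of loops with values in $\Omega$. Its gradient $g(u)\in\bH$ and its Hessian $L(u):\bH\to\bH$ in the directions of $\bH$ are given by
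\[
\langle g(u),h\rangle=[(\nabla U(u),h)],\qquad
\langle L(u)x,h\rangle=[(\nabla^2U(u)x,h)]\qquad(x,h\in\bH).
\]

Since $[h]=0$, we have $g(a)=0$ for \emph{every} constant loop $a\in\Omega$, whether or not it is an equilibrium. This allows us to divide by the amplitude. For $(a,s,y)\in\bR^n\times\bR\times\bH$ with $|a-q_0|$ and $\|sy\|$ small, put
\begin{equation}\label{G}
G(a,s,y)=\int_0^1L(a+\tau sy)y\,d\tau=
\begin{cases}
s^{-1}g(a+sy),& s\neq0,\\
L(a)y,& s=0.
\end{cases}
\end{equation}
The integral shows that $G$ is continuous. The expression on the right shows that $G$ is of class $C^1$ where $s\neq0$, and that $D_yG(a,s,y)=L(a+sy)$ for all $s$. In particular $D_yG$ is continuous.

Let $L_0=L(q_0)$. If $\nabla^2U(q_0)e=\alpha e$, then $L_0$ multiplies $e\cos kt$ and $e\sin kt$ by $\alpha/k^2$. These loops form an orthogonal basis of $\bH$ when $k\geq1$ and $e$ runs through an orthonormal eigenbasis of $\nabla^2U(q_0)$. By assumption, $\alpha/k^2=\beta^2$ holds only for $k=1$ and $\alpha=\beta^2$. Hence
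\begin{equation}\label{V}
\bV:=\ker(L_0-\beta^2I)=\{e\cos t+e'\sin t:\ e,e'\in\ker(\nabla^2U(q_0)-\beta^2I)\}.
\end{equation}
The numbers $\alpha/k^2$ can accumulate only at $0$, so $L_0-\beta^2I$ restricts to an isomorphism of $\bW:=\bV^\perp\subset\bH$. Let $P$ be the orthogonal projection of $\bH$ onto $\bW$, and let $S$ be the unit sphere of $\bV$. It is a nonempty compact manifold with tangent spaces $T_vS=\{h\in\bV:\langle h,v\rangle=0\}$.

\subsection{Reduction to a finite-dimensional sphere}
For $v\in\bV$ and $w\in\bW$ with $\|w\|<1$ we write
\begin{equation}\label{y}
y=\rho v+w,\qquad\rho=\sqrt{1-\|w\|^2}.
\end{equation}
Thus $\|y\|=1$ when $v\in S$. We first solve the equation $G(a,s,y)=\mu y$ up to an error tangent to $S$.

\begin{Lemma}\label{lem:red}
There are $\delta>0$ and continuous maps $w(a,s,v)\in\bW$ and $\mu(a,s,v)\in\bR$, defined for $|a-q_0|\leq\delta$, $0\leq s\leq\delta$ and $v\in S$, such that
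\begin{enumerate}
\item $\|w\|<1$, and $w$ is of class $C^1$ where $s>0$,
\item $\mu(q_0,0,v)=\beta^2$ for all $v\in S$,
\item the loop $y=y(a,s,v)$ given by \eqref{y} satisfies $G(a,s,y)-\mu y\in T_vS$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Z=\bR^n\times\bR\times\bV$ and $K=\{q_0\}\times\{0\}\times S$. For $z=(a,s,v)$ near $K$ and small $w\in\bW$, define $y$ and $\rho$ by \eqref{y} and put
\[
\mu=\rho^{-1}\langle G(a,s,y),v\rangle,\qquad F(z,w)=P\bigl(G(a,s,y)-\mu y\bigr).
\]
By the properties of $G$, the maps $F$ and $D_wF$ are continuous, and $F$ is of class $C^1$ where $s\neq0$. If $z\in K$, then $G(a,s,y)=L_0y=\beta^2\rho v+L_0w$, and therefore
\[
\mu=\beta^2,\qquad F(z,w)=(L_0-\beta^2I)w.
\]
So Lemma \ref{lem:ift} applies. It provides $w(z)$, and with it $\mu(z)$, satisfying (1) and (2) for some $\delta>0$. The vector $G(a,s,y)-\mu y$ lies in $\bV$ because $F=0$. For $v\in S$ it is orthogonal to $v$, by the choice of $\mu$ and because $\langle y,v\rangle=\rho$. This is (3).
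\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:PRS}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cD=\{a\in q_0+N:|a-q_0|\leq\delta\}$. After decreasing $\delta$ we may assume that Lemma \ref{lem:slice} and \eqref{strict} apply on $\cD$. Then $q_0$ is the only point at which $U|_{\cD}$ takes its least value.

\smallskip
\emph{Step 1. Minimization.} For $0\leq s\leq\delta$ let $(a_s,v_s)$ be a minimum point of
\[
\varphi_s(a,v)=\Phi\bigl(a+s\,y(a,s,v)\bigr)
\]
on the compact set $\cD\times S$. This function is jointly continuous in $(a,s,v)$, so every limit point of $(a_s,v_s)$ as $s\to0$ minimizes $\varphi_0(a,v)=U(a)$. Hence $a_s\to q_0$. By Lemma \ref{lem:red}(2) and uniform continuity, $\mu_s:=\mu(a_s,s,v_s)\to\beta^2$.

Fix $s>0$ so small that $|a_s-q_0|<\delta$ and $\mu_s>0$. From now on $y$, $w$ and $\rho$ are evaluated at $(a_s,s,v_s)$, and
\[
u=a_s+sy,\qquad c=[\nabla U(u)],\qquad R=G(a_s,s,y)-\mu_sy\in T_{v_s}S.
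\]

\smallskip
\emph{Step 2. The first variation.} Let a prime denote the derivative with respect to $(a,v)$ at $(a_s,v_s)$ in a direction $(b,h)\in N\times T_{v_s}S$. Since $\|y\|=1$ on $\cD\times S$, we have $\langle y,y'\rangle=0$. Moreover $y'=\rho h+\rho'v_s+w'$, and $R$ is orthogonal to $v_s$ and to $w'\in\bW$. The minimum is interior, so by \eqref{G}
\[
0=\varphi_s'=(c,b)+s\langle g(u),y'\rangle=(c,b)+s^2\langle R+\mu_sy,y'\rangle=(c,b)+s^2\rho\langle R,h\rangle.
\]
Taking $h=0$ gives $c\perp N$. Taking $b=0$ and $h=R$ gives $R=0$.

\smallskip
\emph{Step 3. The differential equation.} The equality $R=0$ says that $g(u)=\mu_ssy$, that is,
\[
[(\nabla U(u)-c,x)]=\mu_s[(\dot u,\dot x)]\qquad\text{for all }x\in\bH.
\]
By the definition of $c$ this also holds for constant $x$. So $u$ is a weak periodic solution of
\[
\mu_s\ddot u+\nabla U(u)=c,
\]
and it is of class $C^2$ because $\nabla U(u)$ is continuous and $\mu_s\neq0$. Lemma \ref{lem:momentum} gives $c\perp\fg a_s$. Since also $c\perp N$, Lemma \ref{lem:slice}(2) gives $c=0$. Hence $q_s(t)=u(\sqrt{\mu_s}\,t)$ solves \eqref{sys}.

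\smallskip
\emph{Step 4. Period and amplitude.} We have $\langle y,v_s\rangle=\rho>0$, so by \eqref{V} the first Fourier harmonic of $u$ is not zero. Thus $u$ is not constant and has no period $2\pi/k$ with an integer $k\geq2$. Its minimal period is therefore $2\pi$, and that of $q_s$ is $T_s=2\pi/\sqrt{\mu_s}$, which tends to $2\pi/\beta$. Finally,
\[
\max_t|q_s(t)-q_0|\leq|a_s-q_0|+2\pi s\to0,\qquad
T_s\int_0^{T_s}|\dot q_s|^2\,dt=4\pi^2\|sy\|^2=4\pi^2s^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PRS}]
By (1) and (2), $q_0$ has an open neighborhood in which $U\geq U(q_0)$ and all critical points belong to $\Gamma(q_0)$. A point of this neighborhood at which $U=U(q_0)$ is a local minimum, hence critical, hence on the orbit. So \eqref{strict} holds. The assumption on $\beta_{j_0}$ means that $k^2\beta_{j_0}^2$ is not an eigenvalue of $\nabla^2U(q_0)$ for any integer $k\geq2$. Now apply Theorem \ref{thm:main} with $\beta=\beta_{j_0}$, along a sequence of amplitudes tending to $0$.
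\end{proof}

\begin{Remark}
The inequality in \eqref{strict} must be strict. Let $\Gamma$ be trivial and $U(x_1,x_2)=\frac12(1+x_1)x_2^2$. The origin is a local minimum, and the Hessian there has eigenvalues $0$ and $1$. But $\ddot x_1=-x_2^2/2$, so integration over a period shows that every periodic solution has $x_2\equiv0$, and is then stationary.
\end{Remark}

\begin{Remark}
Beyond the statement of Theorem \ref{thm:PRS}, the topological method also yields a connected set of periodic solutions, see \cite{PRS2,Strzelecki}. We make no such claim, since the minimum point $(a_s,v_s)$ need not depend continuously on $s$.
\end{Remark}

\section{Applications}\label{sec:appl}

Consider three unit masses at distinct points $p_1,p_2,p_3\in\bR^2$, with potential
\[
U=\sum_{i<j}f_{ij}(r_{ij}),\qquad r_{ij}=|p_i-p_j|.
\]
As $U$ is invariant under translations, we restrict it to the subspace $p_1+p_2+p_3=0$. This subspace contains all values of $\nabla U$, so solutions of the restricted system solve the full one. We take $\Gamma=O(2)$.

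Suppose that each $f_{ij}\in C^2((0,\infty),\bR)$ takes its least value at exactly one point $r_{ij}^0$, that $f_{ij}''(r_{ij}^0)>0$, and that the numbers $r_{ij}^0$ are the sides of a triangle $q_0$ centered at the origin. Congruent triangles centered at the origin differ by an element of $O(2)$. Hence $\Gamma(q_0)$ is exactly the set of global minima of $U$, and \eqref{strict} holds. The Hessian is
\begin{equation}\label{hess}
\nabla^2U(q_0)=\sum_{i<j}f_{ij}''(r_{ij}^0)\,\nabla r_{ij}(q_0)\,\nabla r_{ij}(q_0)^T.
\end{equation}
Sequences of periodic solutions of the two problems below were given in \cite{PRS2}. Theorem \ref{thm:main} gives solutions for all small $s$.

\subsection{The Lennard-Jones problem}
Here $f_{ij}(r)=r^{-12}-2r^{-6}$, so $r_{ij}^0=1$ and $f_{ij}''(1)=72$. At the equilateral triangle, the Gram matrix of the three vectors $\nabla r_{ij}$ has diagonal entries $2$ and all other entries $1/2$. Its eigenvalues are $3,\,3/2,\,3/2$. By \eqref{hess}, the positive eigenvalues of the Hessian are $216$ and the double eigenvalue $108$. Both satisfy the assumption of Theorem \ref{thm:main}. For every small $s$ we obtain two periodic solutions, whose minimal periods tend to $\pi/(3\sqrt6)$ and $\pi/(3\sqrt3)$ respectively.

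\subsection{The Schwarzschild problem}
Here $f_{ij}(r)=A_{ij}r^{-1}+B_{ij}r^{-3}$ with $A_{ij}<0<B_{ij}$. Then $r_{ij}^0=\sqrt{-3B_{ij}/A_{ij}}$ and $f_{ij}''(r_{ij}^0)=-2A_{ij}/(r_{ij}^0)^3>0$. Assume that the numbers $r_{ij}^0$ satisfy the strict triangle inequalities. By \eqref{hess}, the largest eigenvalue $\beta_1^2$ of the Hessian is positive, and $k^2\beta_1^2$ is not an eigenvalue for $k\geq2$. For every small $s$ we obtain a periodic solution near $q_0$, whose minimal period tends to $2\pi/\beta_1$.

\begin{thebibliography}{99}

\bibitem{Berger} M. S. Berger, \emph{Nonlinearity and Functional Analysis}, Academic Press, New York, 1977.

\bibitem{Bohme} R. B\"ohme, Die L\"osung der Verzweigungsgleichungen f\"ur nichtlineare Eigenwertprobleme, \emph{Math. Z.} 127 (1972), 105--126.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.

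\bibitem{DR} E. N. Dancer and S. Rybicki, A note on periodic solutions of autonomous Hamiltonian systems emanating from degenerate stationary solutions, \emph{Differential Integral Equations} 12 (1999), 147--160.

\bibitem{GKRS} A. Go{\l}\k{e}biewska, M. Kowalczyk, S. Rybicki and P. Stefaniak, Periodic solutions to symmetric Newtonian systems in neighborhoods of orbits of equilibria, \emph{Electron. Res. Arch.} 30 (2022); arXiv:2109.11245.

\bibitem{Izydorek} M. Izydorek, Equivariant Conley index in Hilbert spaces and applications to strongly indefinite problems, \emph{Nonlinear Anal.} 51 (2002), 33--66.

\bibitem{KPR} M. Kowalczyk, E. P\'erez-Chavela and S. Rybicki, Symmetric Liapunov center theorem for orbit with nontrivial isotropy group, arXiv:1810.09293.

\bibitem{Kras} M. A. Krasnosel'skii, \emph{Topological Methods in the Theory of Nonlinear Integral Equations}, Macmillan, New York, 1964.

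\bibitem{Marino} A. Marino, La biforcazione nel caso variazionale, \emph{Confer. Sem. Mat. Univ. Bari} 132 (1973).

\bibitem{MW} J. Mawhin and M. Willem, \emph{Critical Point Theory and Hamiltonian Systems}, Springer, New York, 1989.

\bibitem{Moser} J. Moser, Periodic orbits near an equilibrium and a theorem by Alan Weinstein, \emph{Comm. Pure Appl. Math.} 29 (1976), 727--747.

\bibitem{MFGDV} F. J. Mu\~noz-Almaraz, E. Freire, J. Gal\'an, E. Doedel and A. Vanderbauwhede, Continuation of periodic orbits in conservative and Hamiltonian systems, \emph{Phys. D} 181 (2003), 1--38.

\bibitem{PRS1} E. P\'erez-Chavela, S. Rybicki and D. Strzelecki, Symmetric Liapunov center theorem, \emph{Calc. Var. Partial Differential Equations} 56 (2017); arXiv:1607.01143.

\bibitem{PRS2} E. P\'erez-Chavela, S. Rybicki and D. Strzelecki, Symmetric Liapunov center theorem for minimal orbit, \emph{J. Differential Equations} 265 (2018), 752--778; arXiv:1711.03773.

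\bibitem{Rab} P. H. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math. 65, Amer. Math. Soc., Providence, 1986.

\bibitem{Strzelecki} D. Strzelecki, Periodic solutions of symmetric Hamiltonian systems, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 921--950; corrected version at arXiv:1906.02463.

\bibitem{Szulkin} A. Szulkin, Bifurcation for strongly indefinite functionals and a Liapunov type theorem for Hamiltonian systems, \emph{Differential Integral Equations} 7 (1994), 217--234.

\bibitem{Weinstein} A. Weinstein, Normal modes for nonlinear Hamiltonian systems, \emph{Invent. Math.} 20 (1973), 47--57.

\end{thebibliography}

\end{document}
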